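\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\simp}{\mathrm{si}}
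\newcommand{\eps}{\varepsilon}

\title[Dowling geometries with missing joints]{Kazhdan--Lusztig polynomials of\\ Dowling geometries with missing joints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the coefficients of the Kazhdan--Lusztig and $Z$-polynomials count explicit sets of group-labeled matroids for every matroid obtained by deleting joints from the Dowling geometry of a nontrivial group. This extends a theorem of Ferroni and Larson to type $D$, and more generally to the reflection arrangements of all the groups $G(m,p,n)$ and to their restrictions. We also compute the equivariant polynomials. In rank at least five, the equivariant Kazhdan--Lusztig coefficients are all permutation representations if and only if no joint is deleted.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kazhdan--Lusztig polynomial} $P_\M(t)$ of a loopless matroid $\M$ was introduced by Elias, Proudfoot, and Wakefield \cite{EPW}. By work of Proudfoot, Xu, and Young \cite{PXY} (see also \cite{BV}), it is characterized by three requirements, in which $\cL(\M)$ is the lattice of flats:
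\begin{enumerate}[\normalfont(i)]
\item $P_\M(t)=1$ when $\M$ has rank zero;
\item $\deg P_\M(t)<\frac12\rk(\M)$ when $\M$ has positive rank;
\item the \emph{$Z$-polynomial} $Z_\M(t)=\sum_{F\in\cL(\M)}t^{\rk(F)}P_{\M/F}(t)$ equals $t^{\rk(\M)}Z_\M(t^{-1})$.
\end{enumerate}
The coefficients of both polynomials are dimensions of intersection cohomology spaces, so they are nonnegative \cite{BHMPW}. When a finite group acts on $\M$, they lift to representations of that group \cite{GPY,BHMPW}. It is an open problem to say what these coefficients count.

Reflection arrangements are a basic test case. For the braid matroid $\K_{n+1}$, of type $A_n$, Ferroni and Larson \cite{FL1} proved that the coefficients count quasi series-parallel matroids on $[n]=\{1,\dots,n\}$. In \cite{FL2} they treated the Dowling geometry $\Q_n(G)$ of a finite group $G$. Their theorem \cite[Theorem~1.1]{FL2} identifies the equivariant $Z$-polynomial with the graded permutation representation on $G$-labeled quasi series-parallel matroids on $[n]$, and the equivariant Kazhdan--Lusztig polynomial with the one on the simple such matroids. This covers type $B_n$ and the complex reflection groups $G(m,p,n)$ with $p<m$.

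It leaves out one infinite family, the groups $G(m,m,n)$, which contains type $D_n$. We know of no earlier interpretation for this family. Its matroids are obtained from Dowling geometries by deleting $n$ elements. The deletion formula of Braden and Vysogorets \cite{BV} therefore applies to them, but it involves subtraction and it breaks the symmetry.

\subsection*{Main results}

Let $G$ be a group of order $q$. The matroid $\Q_n(G)$ has a distinguished basis $b_1,\dots,b_n$, whose members are called \emph{joints}. For $I\subseteq[n]$ we set
\[
\Q_n^I(G)=\Q_n(G)\setminus\{b_i: i\in I\}.
\]
\emph{Whenever $I\ne\varnothing$, we assume that $q\geq2$ and $n\ge 2$.} Then $\Q_n^I(G)$ has rank $n$. If $G$ is the group of $m$-th roots of unity, it is the matroid of the hyperplanes
\[
x_i=\zeta x_j\quad(i<j,\ \zeta\in G),\qquad x_i=0\quad (i\notin I).
\]
These are the intermediate arrangements of Orlik and Solomon; see \cite[Section~6.4]{OT}. The choice $I=[n]$ gives $G(m,m,n)$, which is type $D_n$ for $m=2$.

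Call a matroid on $[n]$ \emph{$I$-simple} if it has no parallel pairs and its set of loops is empty or a one-element subset of $I$. In Definition~\ref{def:admissible} we single out the \emph{$I$-admissible} $G$-labeled quasi series-parallel matroids by excluding two explicit configurations.

\begin{theorem}\label{thm:count}
Suppose that $(n,|I|,q)\neq(3,3,2)$. The coefficient of $t^j$ in $Z_{\Q_n^I(G)}(t)$ is the number of $I$-admissible $G$-labeled quasi series-parallel matroids of rank $n-j$ on $[n]$. The coefficient of $t^j$ in $P_{\Q_n^I(G)}(t)$ is the number of these that are $I$-simple.
\end{theorem}

The omitted matroid is of type $D_3=A_3$, so it is covered by taking $G$ trivial and $I=\varnothing$. Hence Theorem~\ref{thm:count} applies to the arrangement of every irreducible complex reflection group other than the $34$ exceptional ones, and to all restrictions of these arrangements.

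Our second result keeps track of symmetries. Let $\Gamma_I$ be the subgroup of $(G\wr\mathfrak S_n)\rtimes\Aut(G)$ whose underlying permutations preserve $I$. A \emph{network} on a nonempty set $B$ is a connected series-parallel matroid on $B\sqcup\{*\}$, and its \emph{degree} is its corank minus one. It is \emph{simple} if no two elements of $B$ are parallel. We use the following graded $\Gamma_I$-sets.
\begin{itemize}
\item $\cA$ consists of the $G$-labeled quasi series-parallel matroids on $[n]$, graded by corank, and $\cS\subseteq\cA$ consists of the $I$-simple ones.
\item $\cN$ consists of the triples $(i,\phi,\nu)$, where $i\in I$, the map $\phi\colon[n]\setminus i\to G$ is taken up to left multiplication by $G$, and $\nu$ is a network on $[n]\setminus i$. The degree is $1+\deg\nu$.
\item $\cT$ is defined in the same way, with $\nu$ replaced by a set of three networks $\nu_1,\nu_2,\nu_3$ whose underlying sets partition $[n]\setminus i$. The degree is $2+\sum_j\deg\nu_j$.
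\item $\cT^\bullet$ consists of the elements of $\cT$ together with a choice of one of the three networks.
\end{itemize}
A subscript $\simp$ means that all the networks are required to be simple. Square brackets denote graded permutation representations.

\begin{theorem}\label{thm:equiv}
For $\M=\Q_n^I(G)$, we have
\[
P_\M^{\Gamma_I}(t)=[\cS]+[\cT^\bullet_\simp]-[\cT_\simp]-[\cN_\simp],
\qquad
Z_\M^{\Gamma_I}(t)=[\cA]+[\cT^\bullet]-[\cT]-[\cN].
\]
\end{theorem}

For $I=\varnothing$ the last three terms of each formula vanish, and we recover \cite[Theorem~1.1]{FL2}. One would like to merge Theorems~\ref{thm:count} and~\ref{thm:equiv} into a single statement about permutation representations. This turns out to be impossible.

\begin{theorem}\label{thm:sharp}
Let $n\geq5$ and $\M=\Q_n^I(G)$. The coefficients of $P^{\Gamma_I}_\M(t)$ are all permutation representations if and only if $I=\varnothing$. If $I\neq\varnothing$, then the character of the coefficient of $t^{\lfloor (n-1)/2\rfloor}$ takes a negative value.
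\end{theorem}

The proof of Theorem~\ref{thm:equiv} follows the plan of \cite{FL1,FL2}, in which matroid duality accounts for palindromicity and simplification accounts for the sum over flats. When joints are missing, that argument produces unwanted terms in degree $n/2$, and the sets $\cN$, $\cT$, $\cT^\bullet$ are designed to cancel them. To deduce Theorem~\ref{thm:count}, we show that the resulting correction counts matroids with a marked element, and that few elements of a given matroid can be marked. We also obtain a closed formula for the leading coefficient in odd rank (Corollary~\ref{cor:leading}).

\section{Background}

We refer to \cite{Oxley} for matroid theory. The \emph{corank} of a matroid $\N$ on $E$ is $\crk(\N)=|E|-\rk(\N)$, and $c(\N)$ is its number of connected components.

\subsection{Series-parallel matroids and their trees}

A \emph{series-parallel matroid} is a connected matroid with no minor isomorphic to $\U_{2,4}$ or $\K_4$. This includes a single loop and a single coloop. Following \cite{FL1}, a direct sum of such matroids is called \emph{quasi series-parallel}. Both classes are closed under duality.

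We use the canonical decomposition of a connected matroid into $2$-sums, due to Cunningham and Edmonds \cite{CE}; see \cite[Section~8.3]{Oxley}. For a series-parallel matroid, all the pieces are circuits and cocircuits. Thus, for $|E|\geq2$, series-parallel matroids on $E$ correspond bijectively to trees with leaf set $E$ such that
\begin{itemize}
\item every internal vertex has degree at least three and is of \emph{series} or \emph{parallel} type;
\item adjacent internal vertices have different types.
\end{itemize}
The matroid $\U_{1,2}$ corresponds to a single edge. For $|E|\ge3$, two elements are parallel exactly when they are adjacent to the same parallel vertex. The rank formula for $2$-sums gives
\begin{equation}\label{eq:corank}
\crk(\N)=1+\sum_{w\text{ parallel}}(\deg w-2).
\end{equation}

By a \emph{cactus} on a set $B$ we mean a tree whose vertices are the elements of $B$ together with some unlabeled trivalent \emph{nodes}, such that each edge joins an element to a node. These are the vertex--triangle incidence trees of triangular cacti. Part (ii) of the next lemma is essentially \cite[Propositions~2.10 and~2.11]{FL1}.

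\begin{lemma}\label{lem:cactus}
Let $B$ be a nonempty finite set.
\begin{enumerate}[\normalfont(i)]
\item A simple network on $B$ has degree at most $(|B|-1)/2$. Those attaining the bound are in bijection with cacti on $B$ having a distinguished element of $B$.
\item A simple quasi series-parallel matroid $\N$ on $B$ has corank at most $(|B|-c(\N))/2$. Those of corank $(|B|-1)/2$ are connected, and are in bijection with cacti on $B$.
\end{enumerate}
Both bijections commute with relabeling $B$.
\end{lemma}

\begin{proof}
Root the tree of a simple network of degree $d$ at $*$, and let $\ch(w)$ be the number of children of $w$. The sum of $\ch(w)-1$ over all internal vertices is $|B|-1$, and the sum over the parallel vertices is $d$. A parallel vertex has at most one child in $B$, and its other children are series vertices. Therefore
\[
d\le\#\{\text{series vertices}\}\le |B|-1-d .
\]
Equality holds throughout if and only if each parallel vertex has a child in $B$, and each series vertex has two children and a parallel parent. In that case, merge each parallel vertex with its child in $B$, distinguish the neighbor of $*$, and delete $*$. The result is a cactus whose nodes are the series vertices. The construction is reversible, which proves (i).

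Now let $\N$ be simple and connected, and fix $e\in B$. Adding $*$ in parallel to $e$ gives a simple network of degree $\crk(\N)$. This proves the bound in (ii) for connected matroids, and the general bound follows by summing over components. The extremal networks obtained in this way are exactly those with distinguished element $e$, so we get a bijection with cacti. For $|B|>1$, the cactus arises from the tree of $\N$ by merging each parallel vertex with its adjacent leaf, so it does not depend on $e$.
\end{proof}

Let $\N$ be a simple series-parallel matroid on $[n]$, where $n\geq3$. Its \emph{spine} is the sequence of internal vertices on the path from the leaf $1$ to the leaf $2$. Their types form an alternating word in the letters $\mathsf s$ and $\mathsf p$. This word contains an $\mathsf s$, because $1$ and $2$ are not parallel.

\begin{definition}\label{def:critical}
The \emph{critical} elements of $\N$ are the following:
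\begin{enumerate}[\normalfont(a)]
\item each $i\geq3$ adjacent to the first or to the last series vertex of the spine, provided that this vertex is trivalent;
\item the element $1$ if the word is $\mathsf{ps}$, and the element $2$ if the word is $\mathsf{sp}$;
\item both $1$ and $2$ if the word is $\mathsf s$ and some three-element circuit contains $\{1,2\}$.
\end{enumerate}
We write $d_I(\N)$ for the number of critical elements that lie in $I$.
\end{definition}

\begin{lemma}\label{lem:two}
If $n\geq4$, then $\N$ has at most two critical elements.
\end{lemma}

\begin{proof}
Rule (a) gives at most two elements, and at most one if the spine has only one series vertex. This settles every word except $\mathsf s$. For that word, rule (a) applies only when $n=3$.
\end{proof}

\subsection{Flats and symmetries}

The flats of $\Q_n(G)$ are the \emph{partial $G$-partitions} of $[n]$ \cite{Dowling}. Such a flat $F$ consists of a \emph{zero set} $L\subseteq[n]$, a partition of $[n]\setminus L$ into blocks $A_1,\dots,A_k$, and a map $f\colon[n]\setminus L\to G$ taken up to left multiplication on each block. Its rank is $n-k$. One moves up in the lattice by merging blocks or by adding blocks to the zero set. The joint $b_i$ is the atom with zero set $\{i\}$. The other atoms, called \emph{edges}, have one block $\{i,j\}$ of size two, and there are $q$ of them for each pair. We always number blocks by increasing minima and normalize $f$ by $f(\min A_j)=1$.

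An element $\gamma=((g_1,\dots,g_n),\sigma,\psi)$ of $(G\wr\mathfrak S_n)\rtimes\Aut(G)$ acts on subsets of $[n]$ through $\sigma$, and on $G$-valued maps by
\begin{equation}\label{eq:action}
(\gamma h)(\sigma(i))=\psi(h(i))\,g_i .
\end{equation}
In this way $\Gamma_I$ acts on $\Q_n^I(G)$. In \cite{FL2} this group is replaced by its image in the automorphism group, which makes no difference for our statements.

Given $F$, a map $h$ that is a left multiple of $f$ on each block determines a map $\bar h$ on $[k]$ by
\begin{equation}\label{eq:bar}
h|_{A_j}=\bar h(j)\,f|_{A_j}.
\end{equation}
This rule identifies the interval above $F$ with the lattice of flats of $\Q_k(G)$ \cite[Theorem~2]{Dowling}. If $\gamma$ fixes $F$, then $\sigma(A_j)=A_{\bar\sigma(j)}$ for some $\bar\sigma\in\mathfrak S_k$, and $\gamma f=c_jf$ on $\sigma(A_j)$ for some $c_j\in G$. It follows that
\begin{equation}\label{eq:stab}
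\overline{\gamma h}(\bar\sigma(j))=\psi(\bar h(j))\,c_j .
\end{equation}
So the stabilizer of $F$ acts on the maps $\bar h$ through a homomorphism to $(G\wr\mathfrak S_k)\rtimes\Aut(G)$. Define
\[
I_F=\begin{cases}\{j\in[k]: A_j=\{i\}\text{ for some }i\in I\}&\text{if }L=\varnothing,\\ \varnothing&\text{otherwise.}\end{cases}
\]
Note that $I_F\neq\varnothing$ forces $k\geq2$. For cyclic groups, the next lemma is contained in \cite[Section~6.4]{OT}.

\begin{lemma}\label{lem:flats}
The flats of $\M=\Q_n^I(G)$ correspond to the partial $G$-partitions whose zero set is not a one-element subset of $I$. For such a flat $F$ with $k$ blocks, \eqref{eq:bar} identifies the simplification of $\M/F$ with $\Q_k^{I_F}(G)$.
\end{lemma}

\begin{proof}
We may assume that $I\ne\varnothing$, so $q\geq2$. The flats of $\M$ correspond to the flats of $\Q_n(G)$ that are spanned by elements of $\M$. Two distinct edges on $\{i,j\}$ span $b_i$ and $b_j$, so a flat with $|L|\neq1$ is spanned by edges. If $L=\{i\}$, then the flat is spanned by its edges together with $b_i$, but not by its edges alone. This proves the first claim.

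The points of $\M/F$ are the covers $F\vee e$ with $e$ in $\M$. Every cover that merges two blocks is obtained from an edge. The cover that adds $A_j$ to $L$ is obtained precisely from the joints $b_a$ with $a\in A_j$, the edges between $A_j$ and $L$, and the edges inside $A_j$ that are not in $F$. One of these lies in $\M$ unless $j\in I_F$.
\end{proof}

\subsection{Group-labeled matroids}

As in \cite{FL2}, a \emph{$G$-labeled matroid} $(\N,\phi)$ on $[n]$ is a matroid with a map $\phi\colon[n]\to G$, taken up to left multiplication on each connected component. Each $\N$ has $q^{n-c(\N)}$ labelings, and $\Gamma_I$ acts on labeled matroids by \eqref{eq:action}.

We attach a flat $F$ of $\Q_n^I(G)$ to $(\N,\phi)\in\cA$. Its blocks are the parallel classes of $\N$, labeled by $\phi$, and its zero set is the set of loops. There is one exception: if $\N$ has exactly one loop $i$ and $i\in I$, then we make $\{i\}$ a block and leave the zero set empty. Restricting $\N$ and $\phi$ to the minima of the blocks gives a labeled matroid $(\bar\N,\bar\phi)$ on $[k]$, which we call the \emph{reduction} of $(\N,\phi)$. It is $I_F$-simple, and an $I$-simple labeled matroid is its own reduction.

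\begin{lemma}\label{lem:fiber}
Let $F$ be a flat of $\Q_n^I(G)$ with $k$ blocks. Reduction is a bijection from the elements of $\cA$ with flat $F$ to the $I_F$-simple $G$-labeled quasi series-parallel matroids on $[k]$. It lowers the corank by $\rk(F)$, and it is equivariant for the stabilizer of $F$.
\end{lemma}

\begin{proof}
To invert the reduction, replace each $j$ by the parallel class $A_j$, add the elements of $L$ as loops, and recover $\phi$ from \eqref{eq:bar}. The labels of loops are immaterial. If $\bar\N$ has a loop $j$, then $j\in I_F$, so $L=\varnothing$ and $A_j$ is a single element of $I$, which we keep as a loop. If $\bar\N$ is loopless, then the new set of loops is $L$, which is not a one-element subset of $I$. In both cases the resulting labeled matroid has flat $F$. The rank is unchanged and $n-k$ elements are added. Equivariance follows from \eqref{eq:stab}.
\end{proof}

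\begin{definition}\label{def:admissible}
Fix a linear order on $G$. An $I$-simple element $(\N,\phi)$ of $\cA$ is \emph{$I$-excluded} if one of the following holds.
\begin{enumerate}[\normalfont(E1)]
\item There is an $i\in I$ such that $\N\setminus i$ is connected, and either $i$ is a loop, or $i$ is a coloop and $n\geq3$.
\item We have $n\geq3$, the matroid $\N$ is connected, and $\phi(1)^{-1}\phi(2)$ is among the first $d_I(\N)$ elements of $G$.
\end{enumerate}
An element of $\cA$ with flat $F$ is \emph{$I$-admissible} if its reduction is not $I_F$-excluded.
\end{definition}

\subsection{Equivariant Kazhdan--Lusztig polynomials}

Let a finite group $H$ act on a loopless matroid $\M$. The polynomial $P^H_\M(t)$ has virtual representations of $H$ as coefficients. It is the trivial representation in rank zero, it has degree less than $\frac12\rk(\M)$ in positive rank, and it is determined by the condition that
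\[
Z^H_\M(t)=\sum_{[F]\in\cL(\M)/H}t^{\rk(F)}\Ind_{H_F}^HP^{H_F}_{\M/F}(t)
\]
be palindromic of degree $\rk(\M)$, where $H_F$ is the stabilizer of $F$ \cite[Appendix~A]{BHMPW}. These polynomials depend only on the action on $\cL(\M)$, and they commute with pullback along group homomorphisms.

\section{Generating functions}

All generating functions below are exponential in $x$, primes denote derivatives in $x$, and $[\Phi]_k$ is $k!$ times the coefficient of $x^k$ in $\Phi$.

Let $u$ count simple networks, with $t$ recording the degree. Call a network \emph{direct} if $*$ is parallel to another element. Let $u_0$ count the simple networks that are not direct, and put $v=1+tu_0$. Let $T$ count simple series-parallel matroids, with $t$ recording the corank. Finally, define
\begin{equation}\label{eq:XR}
X=tu-\frac{t^2u^3}{3},\qquad R=X-(1+t)T+x .
\end{equation}
The equations \eqref{eq:functional} below are a variant of the classical enumeration of series-parallel networks; compare \cite[Section~2]{FL1}.

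\begin{proposition}\label{prop:equations}
We have
\begin{gather}
1+tu=(1+tx)v,\qquad v=\exp\bigl(tu-t\log(1+u)\bigr),\label{eq:functional}\\
T'=v,\qquad R'=tuv-v+1,\qquad R''=tv^2\,\frac{1+tu^2}{1-tu^2}.\label{eq:derivatives}
\end{gather}
\end{proposition}

\begin{proof}
Let $s$ count the simple networks in which $*$ is adjacent to a series vertex. A simple network is the series composition of a nonempty set of simple networks that are not of this kind, so $1+u=e^{u-s}$. A simple network that is not direct is the parallel composition of a nonempty set of networks counted by $s$, so $v=e^{ts}$. A direct one is the parallel composition of a single element with a possibly empty such set, so $u-u_0=xv$. These identities give \eqref{eq:functional}.

A simple series-parallel matroid on $B\sqcup\{*\}$ is either the coloop $*$ or a simple network that is not direct. Hence $T'=1+tu_0=v$. Differentiating \eqref{eq:functional} gives
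\[
u'=\frac{(1+u)v}{1-tu^2},\qquad v'=\frac{tuv^2}{1-tu^2}.
\]
Thus $X'=t(1+u)v$, which gives the formula for $R'$. The last formula follows from $R''=tu'v+(tu-1)v'$.
\end{proof}

The elements $1$ and $2$ play a special role in Definition~\ref{def:critical}. Nevertheless, all elements are critical equally often.

\begin{proposition}\label{prop:critical}
Let $n\geq3$ and $i\in[n]$. The sum of $t^{\crk(\N)}$ over the simple series-parallel matroids $\N$ on $[n]$ in which $i$ is critical equals $[R]_{n-1}$.
\end{proposition}

\begin{proof}
Let $w$ be a vertex of the spine. Remove the two edges at $w$ that lie on the path from $1$ to $2$, keep the component of $w$, attach a leaf $*$ to $w$, and suppress $w$ if it now has degree two. We call the result the \emph{side network} at $w$. Once the type of $w$ is known, every network arises from exactly one collection of branches at $w$. Indeed, if the neighbor of $*$ has the same type as $w$, then the branches are the subtrees at its children, and otherwise there is a single branch.

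So $\N$ is encoded by its word and its side networks. Simplicity of $\N$ says that the word contains an $\mathsf s$, that all side networks are simple, and that the side network of a parallel vertex at either end of the spine is not direct. By \eqref{eq:corank}, the weight $t^{\crk(\N)}$ splits into an overall factor $t$ and one factor for each vertex of the spine. A series vertex contributes $u$, an inner parallel vertex contributes $tu$, and a parallel vertex at an end contributes $tu_0$. The last kind is optional, so each end contributes $v$ in total.

For $i=1$, we count structures on $[n]\setminus\{1,2\}$. The word $\mathsf{ps}$ contributes $t\cdot tu_0\cdot u$. If the word is $\mathsf s$, then $\{1,2,e\}$ is a circuit exactly when $e$ is parallel to $*$ in the side network. So rule (c) contributes $t(u-u_0)$. The total is $tuv-v+1=R'$, and $[R']_{n-2}=[R]_{n-1}$. The case $i=2$ is symmetric.

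For $i\geq3$, we count structures on $[n]\setminus\{1,2,i\}$. The element $i$ is critical exactly when the side network of the first or of the last series vertex consists of $i$ alone. Spines with one series vertex contribute $tv^2$. Spines with $j\geq2$ series vertices contribute $2tv^2(tu^2)^{j-1}$. The total is $R''$, and $[R'']_{n-3}=[R]_{n-1}$.
\end{proof}

To isolate the highest powers of $t$, we substitute $(t,x)\mapsto(\eps^{-2},\eps x)$. This sends $t^dx^k$ to $\eps^{k-2d}x^k$. Define series $U,V,Y$ in $x$ by
\[
U=xV,\qquad V=e^{U^2/2},\qquad Y=\frac{U^2(V-1)-U^4/3}{1-U^2}.
\]

\begin{lemma}\label{lem:top}
The substitution sends $T$ to $\eps T_1+\eps^2T_2+O(\eps^3)$ and $R$ to $R_0+\eps R_1+O(\eps^2)$. The four coefficients vanish at $x=0$ and satisfy
\begin{gather*}
T_1=U-\frac{U^3}{3},\qquad T_1'=V,\qquad xT_2'=Y,\\
R_0'=UV,\qquad R_1'=UT_2'+(V-1)^2+VY.
\end{gather*}
\end{lemma}

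\begin{proof}
By Lemma~\ref{lem:cactus}, $u$ becomes $\eps U_0+\eps^2U_1+O(\eps^3)$ for some series $U_0,U_1$. By \eqref{eq:functional}, $v$ becomes $V_0+\eps V_1+O(\eps^2)$, where
\[
V_0=e^{U_0^2/2},\quad V_1=V_0\bigl(U_0U_1-U_0^3/3\bigr),\quad U_0=xV_0,\quad 1+U_1=V_0+xV_1 .
\]
Thus $U_0=U$ and $V_0=V$. Eliminating $U_1$ gives $xV_1=Y$, and then $U_1=V-1+Y$. By \eqref{eq:derivatives}, the derivatives of the substituted series $T$ and $R$ are
\[
\eps V+\eps^2V_1+O(\eps^3)\qquad\text{and}\qquad (U+\eps U_1)(V+\eps V_1)-\eps(V-1)+O(\eps^2).
\]
This gives the four derivatives in the statement. Finally, $U'(1-U^2)=V$, so $T_1=U-U^3/3$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $\widetilde P$ and $\widetilde Z$ be the two right-hand sides. The case $n=0$ is clear, so let $n\geq 1$ and assume the theorem in all smaller ranks. It is enough to show that $\widetilde Z$ is palindromic, that $\deg\widetilde P<n/2$, and that
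\begin{equation}\label{eq:recursion}
\widetilde Z=\widetilde P+\sum_{[F]\neq\hat0}t^{\rk(F)}\Ind_{(\Gamma_I)_F}^{\Gamma_I}P^{(\Gamma_I)_F}_{\M/F}(t).
\end{equation}

\emph{Palindromicity.} The dual of a network of degree $d$ on $B$ is a network of degree $|B|-1-d$. Dualizing all matroids and networks, while keeping the labels, therefore defines an equivariant involution on each of $\cA$, $\cN$, $\cT$, $\cT^\bullet$. In all four cases it exchanges the degrees $j$ and $n-j$.

\emph{The sum over flats.} We map each of the four sets equivariantly to $\cL(\M)$ and describe the fibers. For $\cA$, this is Lemma~\ref{lem:fiber}.

To an element $(i,\phi,\dots)$ of $\cN$, $\cT$, or $\cT^\bullet$, we attach the following flat $F$. Its zero set is empty. Its blocks are $\{i\}$ and the classes of $[n]\setminus i$ under parallelism within each network, labeled by $\phi$. Keeping only the minimum of each block gives simple networks, a labeling $\bar\phi$ as in \eqref{eq:bar}, and an element of $I_F$, namely the index of the block $\{i\}$. The degree drops by $n-k=\rk(F)$. The original element is recovered by parallel extensions and \eqref{eq:bar}.

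Hence the fiber over any flat $F$ is the set $\cN_\simp$, $\cT_\simp$, or $\cT^\bullet_\simp$ belonging to $\Q_k^{I_F}(G)$, shifted in degree by $\rk(F)$. This includes the flats with $I_F=\varnothing$, for which both sides are empty. By \eqref{eq:stab}, these identifications are equivariant for the stabilizer of $F$.

By Lemma~\ref{lem:flats} and induction, the signed sum of the four fibers over $F\neq\hat0$ is $t^{\rk(F)}$ times the equivariant Kazhdan--Lusztig polynomial of $\M/F$. Over $\hat0$ it is $\widetilde P$. This proves \eqref{eq:recursion}.

\emph{The degree bound.} By Lemma~\ref{lem:cactus}, all elements of $\cS$, $\cN_\simp$, $\cT_\simp$, $\cT^\bullet_\simp$ have degree at most $n/2$. An element of $\cS$ of degree $n/2$ has a loop $i\in I$, and the rest of it is connected. Such elements correspond to triples $(i,\phi,C)$, where $C$ is a cactus on $[n]\setminus i$ and $\phi\colon[n]\setminus i\to G$ is taken up to left multiplication.

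In the other three sets, degree $n/2$ means that every network is a cactus with a distinguished element. Three such cacti are joined into one by attaching a new node to their distinguished elements. So in degree $n/2$ the sets $\cN_\simp$, $\cT_\simp$, $\cT_\simp^\bullet$ consist of the same triples $(i,\phi,C)$, together with an element, a node, or an edge of $C$, respectively.

Suppose that $\gamma\in\Gamma_I$ fixes $(i,\phi,C)$. Then $\gamma$ acts on the tree $C$ and preserves its bipartition, so its fixed vertices and edges form a nonempty subtree. The contribution of $(i,\phi,C)$ to the trace of $\gamma$ on $\widetilde P$ in degree $n/2$ is thus
\[
1+\#\{\text{fixed edges}\}-\#\{\text{fixed vertices}\}=0.
\]
(This is the dissymmetry argument for trees; see \cite[Section~4.1]{BLL}.) Hence the character of $\widetilde P$ vanishes in degree $n/2$.
\end{proof}

We now take dimensions. Write $P_n=P_{\Q_n(G)}(t)$ and $Z_n=Z_{\Q_n(G)}(t)$. The case $I=\varnothing$ and the exponential formula give $P_n=q^n[e^{T/q}]_n$, as in \cite{FL2}.

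\begin{corollary}\label{cor:formula}
Let $W(x)=X\bigl((e^{tx}-1)/t\bigr)$. For $n\geq2$,
\[
P_{\Q_n^I(G)}(t)=P_n+|I|\bigl(tP_{n-1}-q^{n-2}[X]_{n-1}\bigr),\qquad
Z_{\Q_n^I(G)}(t)=Z_n-|I|\,q^{n-2}[W]_{n-1}.
\]
\end{corollary}

\begin{proof}
The set $\cS$ contributes $P_n+|I|\,tP_{n-1}$. There are $|I|\,q^{n-2}$ pairs $(i,\phi)$. For each of them, the signed count of the elements of $\cN_\simp$, $\cT_\simp$, $\cT_\simp^\bullet$ is given by $tu+t^2u^3/6-t^2u^3/2=X$. Replacing each element by a parallel class substitutes $(e^{tx}-1)/t$ for $x$, which gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We begin with the Kazhdan--Lusztig polynomial. If $I=\varnothing$, nothing is excluded and Theorem~\ref{thm:equiv} applies. Otherwise, by Corollary~\ref{cor:formula}, we must show that the excluded elements of $\cS$ have total weight $|I|\,q^{n-2}[X]_{n-1}$, where $(\N,\phi)$ has weight $t^{\crk(\N)}$. For $n=2$ both quantities equal $|I|\,t$.

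Let $n\geq3$, so that $[X]_{n-1}=(1+t)[T]_{n-1}+[R]_{n-1}$. A matroid satisfying (E1) has exactly one component of size one, so it determines $i$. It has $q^{n-2}$ labelings. Hence (E1) removes the weight $|I|\,q^{n-2}(1+t)[T]_{n-1}$.

Now let $\N$ be simple and connected. Then $d_I(\N)\leq q$. This follows from Lemma~\ref{lem:two} when $n\geq4$, and from the hypothesis $(n,|I|,q)\neq(3,3,2)$ when $n=3$. Each value of $\phi(1)^{-1}\phi(2)$ is taken by $q^{n-2}$ labelings, so (E2) removes exactly $d_I(\N)\,q^{n-2}$ labelings of $\N$. By Proposition~\ref{prop:critical}, the total weight that it removes is $|I|\,q^{n-2}[R]_{n-1}$. The conditions (E1) and (E2) are mutually exclusive, so the statement about $P$ follows.

This statement applies to every contraction $\Q_k^{I_F}(G)$, because $|I_F|=k>0$ occurs only for $F=\hat0$. By Lemmas~\ref{lem:flats} and~\ref{lem:fiber}, the admissible elements of $\cA$ with flat $F$ therefore have total weight $t^{\rk(F)}P_{\Q_n^I(G)/F}(t)$. Summing over $F$ gives the statement about $Z$.
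\end{proof}

\begin{example}\label{ex:D}
Take $q=2$ and $I=[n]$, which is type $D_n$, and let $n=5$. An $I$-simple matroid of corank one has a unique circuit, of size $1$, $3$, $4$, or $5$. Size $4$ is excluded by (E1), and $\U_{4,5}$ has no critical element. This leaves $5+10\cdot4+16=61$ labeled matroids.

In corank two there are $15$ simple connected matroids. Each has two critical elements, so all of their labelings are excluded. The matroids $\U_{0,1}\oplus\U_{3,4}$ are excluded by (E1). There remain the $20$ matroids isomorphic to $\U_{0,1}\oplus\U_{1,1}\oplus\U_{2,3}$, with four labelings each. The first few polynomials are
\[
P_{D_4}(t)=1+12t,\qquad P_{D_5}(t)=1+61t+80t^2,\qquad P_{D_6}(t)=1+238t+1696t^2 .
\]
\end{example}

We will use Lagrange inversion in the form $[\Phi(U)]_N=(N-1)!\,[z^{N-1}]\,\Phi'(z)e^{Nz^2/2}$. For $k\geq1$ it gives
\begin{equation}\label{eq:lagrange}
[U^2]_{2k}=\frac{(2k)!\,k^{k-2}}{(k-1)!},\qquad [U^4]_{2k}=\frac{2(k-1)}{k}\,[U^2]_{2k}.
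\end{equation}

\begin{corollary}\label{cor:leading}
For $k\geq1$, the coefficient of $t^k$ in $P_{\Q^I_{2k+1}(G)}(t)$ is
\[
q^{2k}(2k-1)!!\,(2k+1)^{k-1}-|I|\,q^{2k-2}(3qk-k-2)\,\frac{(2k-1)!\,k^{k-3}}{3\,(k-1)!}.
\]
In types $D_3$, $D_5$, $D_7$ this equals $1$, $80$, $17920$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:top}, the coefficients of $t^k$ in $P_{2k+1}$, in $tP_{2k}$, and in $[X]_{2k}$ are
\[
q^{2k}[T_1]_{2k+1},\qquad q^{2k-1}[T_2]_{2k}+q^{2k-2}[T_1^2/2]_{2k},\qquad [T_2]_{2k}+[R_0]_{2k}.
\]
The terms involving $T_2$ cancel in Corollary~\ref{cor:formula}. Since $xR_0'=U^2$, we have $[R_0]_{2k}=[U^2]_{2k}/(2k)$. Lagrange inversion applied to $T_1=U-U^3/3$ gives
\[
[T_1]_{2k+1}=(2k-1)!!\,(2k+1)^{k-1},\qquad [T_1^2/2]_{2k}=\frac{(k+2)(2k-1)!\,k^{k-3}}{3\,(k-1)!},
\]
in agreement with the counts of cacti and of pairs of cacti in \cite{FL1,GPYZ}. The formula follows.
\end{proof}

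\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $I=\varnothing$, the coefficients are permutation representations by Theorem~\ref{thm:equiv}. Permutation characters are nonnegative, so it remains to prove the last assertion.

Choose $i\in I$ and $g\neq1$ in $G$. Let $\gamma\in\Gamma_I$ multiply the label of $i$ on the right by $g$ and do nothing else. It fixes a labeled matroid exactly when $i$ is a loop or a coloop. It fixes an element $(i',\phi,\dots)$ of $\cN$, $\cT$, or $\cT^\bullet$ exactly when $i'=i$. By Theorem~\ref{thm:equiv}, the trace of $\gamma$ on $P_\M^{\Gamma_I}(t)$ is
\[
\chi(t)=(1+t)P_{n-1}+(|I|-1)\,tP_{n-2}-q^{n-2}[X]_{n-1}.
\]
Write $\preceq$ for coefficientwise inequality. Using $P_k=q^k[e^{T/q}]_k$ and \eqref{eq:XR}, together with $|I|\le n$ and $q\geq2$, we obtain $\chi(t)\preceq q^{n-2}[H]_{n-1}$, where
\[
H=(1+t)\sum_{j\geq2}\frac{T^j}{2^{j-1}j!}+tx\sum_{j\geq1}\frac{T^j}{2^jj!}-R .
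\]
The substitution of Lemma~\ref{lem:top} sends $H$ to $H_0+\eps H_1+O(\eps^2)$, with
\[
H_0=\frac{T_1^2}{4}+\frac{xT_1}{2}-R_0,\qquad
H_1=\frac{(T_1+x)T_2}{2}+\frac{T_1^3}{24}+\frac{xT_1^2}{8}-R_1 .
\]
The coefficient of $t^{\lfloor(n-1)/2\rfloor}$ in $[H]_{n-1}$ is $[H_0']_{n-2}$ for odd $n$ and $[H_1']_{n-2}$ for even $n$. We show that it is negative, using the inequalities
\[
x\preceq T_1\preceq U,\qquad U^2\preceq 2(V-1).
\]

\emph{Odd $n$.} Lemma~\ref{lem:top} and the relation $U=xV$ give
\[
H_0'=\frac x2-\frac{(U-x)(V-1)}{2}-\frac{(V+1)U^3}{6}\preceq\frac x2-\frac{U^3}{3}.
\]
The right-hand side has a negative coefficient in every odd degree at least $3$.

\emph{Even $n$.} In the same way,
\begin{align*}
-H_1'={}&\Bigl(U-\frac{T_1+x}{2}\Bigr)T_2'+\Bigl(VY-\frac{(V+1)T_2}{2}\Bigr)\\
&+\Bigl((V-1)^2-\frac{T_1^2(V-1)}{8}\Bigr)+\Bigl(-\frac{T_1^2+T_1U}{4}\Bigr).
\end{align*}
By its definition, $Y$ is divisible by $x^4$ and $Y\succeq(U^4+U^6)/6$. Since $xT_2'=Y$, it follows that $0\preceq T_2\preceq Y/4$. We can now bound the four summands.
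\begin{itemize}
\item The first is $\succeq0$.
\item The second is $\succeq\frac34VY\succeq\frac18(U^4+U^6)$.
\item The third is $\succeq\frac34(V-1)^2\succeq\frac3{16}U^4$.
\item The fourth equals $-\frac12U^2+\frac14U^4-\frac1{36}U^6$.
\end{itemize}
Therefore $-H_1'\succeq\frac9{16}U^4-\frac12U^2$. By \eqref{eq:lagrange}, we have $[U^4]_{2k}\geq[U^2]_{2k}>0$ for $k\geq2$. So $H_1'$ has a negative coefficient in every even degree at least $4$.
\end{proof}

\section{Final remarks}

\subsection{Small rank}

The hypothesis $n\geq5$ in Theorem~\ref{thm:sharp} cannot be weakened. In rank four the Kazhdan--Lusztig polynomial has degree at most one, and its linear coefficient is the permutation representation on hyperplanes minus the one on atoms. Send $b_i$ to the hyperplane whose only block is $\{i\}$, and send an edge on $\{i,j\}$ to the hyperplane whose only block is $\{i,j\}$, with the same labels. This is an equivariant injection, so the difference is a permutation representation for every $I$.

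\subsection{Intersection cohomology}

In \cite[Section~5.3]{FL2} it is suggested that the intersection cohomology of $\Q_n(G)$ should have a basis indexed by $\cA$. We do not construct one. Theorem~\ref{thm:sharp} limits how far such a construction could extend: once a joint is deleted and $n\geq5$, the stalk at the empty flat has no homogeneous basis that is permuted by $\Gamma_I$. In particular, for $n\geq5$ and $I\neq\varnothing$, no $\Gamma_I$-set can replace the admissible matroids of Theorem~\ref{thm:count} and compute $P^{\Gamma_I}_\M(t)$. The coefficients are nonetheless honest representations \cite{BHMPW}, which is not evident from Theorem~\ref{thm:equiv}.

\begin{problem}
Realize the two formulas of Theorem~\ref{thm:equiv} by explicit complexes of permutation representations whose homology is concentrated in one homological degree.
\end{problem}

\subsection{Other deletions}

Corollary~\ref{cor:formula} shows that both polynomials are affine functions of $|I|$. The underlying reason is that, for $q\geq2$, no flat of $\Q_n(G)$ has two joints as coloops. Edges do not have this property, and our argument does not apply when they are deleted. An interpretation for all restrictions of Dowling geometries would include all graphic matroids, and we leave that problem open.

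\end{document}
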